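\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\uni}{{\underline{i}}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dive}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem*{assumS}{Assumption S}
\numberwithin{equation}{section}

\begin{document}

\title{Regularity of the stationary density under fast random switching:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
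\maketitle

\begin{abstract}
A point in a compact set follows one of finitely many smooth vector fields, selected by a Markov chain. Bena\"im and Tough showed that the stationary density is $C^k$ once the chain is fast enough, provided that the vector fields and their first Lie brackets span at each point of the attractor of the averaged flow. We give a short analytic proof, based on the maximum principle. It allows brackets of any order, as they conjectured, and any irreducible rate matrix.
\end{abstract}

\section{Introduction}

This paper concerns the piecewise-deterministic Markov process (PDMP) that switches at random between finitely many flows. If there is an accessible point at which a bracket condition holds, the process has a unique stationary distribution, and this distribution has a density \cite{BH,BLMZ}. The density can be unbounded when the switching is slow. Our aim is a short proof that it is $C^k$ when the switching is fast.

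Regularity was studied in dimension one by Bakhtin, Hurth and Mattingly \cite{BHM}, and for two classes of two-dimensional systems by Bakhtin, Hurth, Lawley and Mattingly \cite{BHLM1,BHLM2}. The general fast switching theorem is due to Bena\"im and Tough \cite[Theorem 2.8]{BT1}. They assumed that brackets of first order suffice to span, and argued with stopping times. They also conjectured that brackets of any order can be allowed, and asked whether an analytic proof exists. In \cite[Section 4.4]{BT2} they gave a shorter proof, again with first-order brackets, by splitting a transition kernel into a smoothing part and a remainder whose iterates are summable in $C^k$. Bena\"im and Bichard \cite{BB} used the same splitting to obtain explicit rates for a pair of affine vector fields, for which higher brackets are needed. As far as we know, the general conjecture has remained open.

The setting is that of \cite{BT1}. Let $E=\{1,\dots,n\}$, and let $v^1,\dots,v^n$ be bounded $C^\infty$ vector fields on $\R^d$, with flows $\varphi^1_t,\dots,\varphi^n_t$. Let $M\subset\R^d$ be a compact set with $\varphi^i_t(M)\subseteq M$ for all $i\in E$ and $t\geq0$. Given a Markov chain $(I_t)$ on $E$ with rate matrix $Q$, the equation
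\[
\dot X_t=v^{I_t}(X_t),\qquad X_0\in M,
\]
defines a Markov process $(X_t,I_t)$ on $M\times E$, called PDMP($Q$). We study PDMP($\lambda Q$) for large $\lambda$.

The proofs in \cite{BT1,BT2} need the trajectories that fail to smooth to be rare, so as to offset the growth of derivatives along the flows. We look instead at a single point, where a weighted derivative of the density is largest. It is then enough that smoothing occurs from that point, in a fixed number of steps, with a probability that does not tend to zero with $1/\lambda$. As a result we need no stopping times, no averaging theorem, no estimate of a spectral radius, and no quantitative form of the bracket condition.

\subsection*{Structure of the Paper}

Section \ref{sec:results} states the theorem. Section \ref{sec:overview} explains the strategy and proves three elementary propositions. Section \ref{sec:proof} deduces the theorem from them.

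\section{Statement of Results}\label{sec:results}

For a word $\uni=(i_1,\dots,i_\ell)\in E^\ell$ and $t\in\R^\ell$, put
\[
\Phi^{\uni}(x,t):=\varphi^{i_\ell}_{t_\ell}\circ\dots\circ\varphi^{i_1}_{t_1}(x).
\]
Let $\calV_0:=\{v^1,\dots,v^n\}$ and $\calV_{r+1}:=\calV_r\cup\{[v,w]:v\in\calV_0,\ w\in\calV_r\}$.

\begin{defin}
A point $x^*\in M$ is accessible if, for every $x\in M$, it lies in the closure of the set of points $\Phi^{\uni}(x,t)$, where $\uni$ is any word and $t$ has non-negative entries.
\end{defin}

\begin{defin}
The weak H\"ormander condition holds at $x$ if $\{w(x):w\in\calV_r\}$ spans $\R^d$ for some $r$. The $1$-H\"ormander condition holds at $x$ if one can take $r=1$.
\end{defin}

\begin{assumS}
The weak H\"ormander condition holds at some accessible point $x^*\in M$.
\end{assumS}

Let $\calQ$ be the set of irreducible rate matrices on $E$. Under Assumption S, PDMP($Q$) has exactly one stationary distribution $\pi^Q$ for each $Q\in\calQ$ (\cite[Theorem 4.5]{BLMZ}; see also \cite[Theorem 1]{BH}). This uniqueness is the only result on PDMPs that we quote. It serves only to identify $\pi^Q$ with the stationary distribution that we construct.

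Let $\varpi^Q$ be the stationary law of the chain $(I_t)$. It is positive and depends continuously on $Q\in\calQ$. Write $\bar\varphi^Q_t$ for the flow of the averaged vector field $\bar v^Q:=\sum_i\varpi^Q_iv^i$. Its attractor in $M$ is the compact set
\[
K^Q:=\bigcap_{t\geq0}\bar\varphi^Q_t(M)=\{x:\bar\varphi^Q_{-t}(x)\in M\text{ for all }t\geq0\}.
\]
Note that $K^{\lambda Q}=K^Q$ for $\lambda>0$. Define
\[
\calQ_\infty:=\{Q\in\calQ:\text{the weak H\"ormander condition holds at every point of }K^Q\}.
\]
Finally, $C_0^k(\inte(M)\times E)$ denotes the space of $C^k$ functions on $\inte(M)\times E$ whose derivatives of order at most $k$ all tend to zero at the boundary.

\begin{theo}\label{theo:main}
Suppose that Assumption S holds, and let $0\leq k<\infty$. There is a locally bounded function $\Lambda_k:\calQ_\infty\to[0,\infty)$ such that $\pi^{\lambda Q}$ has a density in $C^k_0(\inte(M)\times E)$ for all $Q\in\calQ_\infty$ and $\lambda\geq\Lambda_k(Q)$.
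\end{theo}

\begin{rmk}
Theorem 2.8 of \cite{BT1} is the restriction of Theorem \ref{theo:main} to the set $\calQ_0\subseteq\calQ_\infty$ of matrices $Q$ with positive off-diagonal entries for which the $1$-H\"ormander condition holds on $K^Q$. The extension to the weak H\"ormander condition is Conjecture 2.9 there. The difference is substantial: two vector fields never satisfy the $1$-H\"ormander condition when $d\geq4$.
\end{rmk}

\section{Overview of the Proof}\label{sec:overview}

Multiplying the $v^i$ by a cutoff equal to $1$ near $M$ changes neither the process nor the hypotheses, so we take them to be compactly supported. We write $\|g\|_{C^k}$ for the largest supremum norm of a partial derivative of order at most $k$ of a component of $g$.

The time reversal of $Q$, given by $\hat Q_{ij}:=\varpi^Q_jQ_{ji}/\varpi^Q_i$, is an irreducible rate matrix with stationary law $\varpi^Q$. For a density written as $\rho_i=\varpi^Q_if_i$, the stationary forward equation of PDMP($\lambda Q$) reads
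\begin{equation}\label{eq:stat}
\dive(v^if_i)=\lambda(\hat Qf)_i,\qquad i\in E.
\end{equation}
Up to terms whose coefficients do not depend on $\lambda$, each derivative of $f$ is therefore annihilated by the operator
\[
(\calA W)_i:=v^i\cdot\nabla W_i-\lambda(\hat QW)_i,
\]
which obeys a maximum principle. We solve \eqref{eq:stat} by iteration, and bound the derivatives of the iterates as follows.
\begin{enumerate}
\item After division by a suitable weight, the largest derivative is attained near $K^Q$.
\item Run the flows backwards from that point, for a fixed number of exponential times of mean $1/\lambda$. On average the derivative stays within a factor $1-O(1/\lambda)$ of its maximum.
\item By the bracket condition, half of this average can be integrated by parts. So the maximum is controlled by derivatives of lower order.
\end{enumerate}

The first proposition supplies the weight.

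\begin{prop}\label{prop:weight}
Let $Q_*\in\calQ$, let $F\subset\R^d$ contain $K^{Q_*}$ in its interior, and let $c>0$. There are a neighbourhood $\calN$ of $Q_*$ in $\calQ$ and constants $\delta,C_0>0$ with the following property. For all $Q\in\calN$ and all $\lambda$ above a threshold independent of $Q$, there is a smooth $W:\R^d\to\R^E$ such that $\|W\|_{C^1}\leq C_0$ and, for each $i$,
\[
W_i\geq\delta\ \text{ and }\ |(\calA W)_i|\leq C_0\quad\text{on }\R^d,\qquad (\calA W)_i>cW_i\quad\text{on }M\setminus F.
\]
\end{prop}

The second is the only place where brackets appear.

\begin{prop}\label{prop:rank}
Let $F$ be a compact set on which the weak H\"ormander condition holds, and let $\omega$ be a word containing every state. There are $\epsilon>0$ and a word $\uni\in E^\ell$, made of consecutive copies of $\omega$, such that for each $y\in F$ the matrix $D_t\Phi^{\uni}(y,t)$ has rank $d$ for almost every $t\in(-\epsilon,\epsilon)^\ell$.
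\end{prop}

The third is the integration by parts. For bounded continuous $z$ on $\R^d$, define
\[
R^iz(x):=\int_0^\infty\lambda e^{-\lambda t}z(\varphi^i_{-t}(x))\,dt.
\]
The operator $R^i$ is positive and fixes constants. Differentiating $e^{-\lambda t}z(\varphi^i_{-t}(x))$ in $t$ shows that
\begin{equation}\label{eq:resolvent}
R^i(z+\lambda^{-1}v^i\cdot\nabla z)=z\qquad\text{for bounded }z\in C^1(\R^d).
\end{equation}

\begin{prop}\label{prop:ibp}
Let $F$ and $\uni$ be as in Proposition \ref{prop:rank}. For every sufficiently large $\lambda$ there is $B_\lambda<\infty$ with the following property. Let $z\geq0$ be bounded and continuous, and suppose that $z\geq\theta-\partial_jg$ for some $\theta\in\R$, $g\in C^1_c(\R^d)$ and $1\leq j\leq d$. Then
\[
R^{i_1}\cdots R^{i_\ell}z\geq\tfrac12\theta-B_\lambda\|g\|_\infty\qquad\text{on }F.
\]
\end{prop}

What matters is that $\ell$ and the factor $\frac12$ do not depend on $\lambda$. The size of $B_\lambda$ plays no role.

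The individual tools are not new. Our iteration is that of the embedded chain of \cite{BLMZ}. Bounding derivatives at a maximum point is Bernstein's method, and the propagation of a maximum along vector fields goes back to Bony \cite{Bony}. The weight is a perturbed test function in the sense of \cite{Evans}. Proposition \ref{prop:rank} combines the induction on the rank of Krener \cite{Krener} with the annihilating covector argument of Bismut \cite{Bismut}. Submersion at some $t$ is used in \cite{BH,BLMZ}, and submersion at almost every $t$ is proved in \cite{BB} for the affine model, by analyticity. Integration by parts in the switching times appears in \cite{BHLM1}, and smooth cutoffs in those times appear in \cite{BT1,BT2}. The final estimate, of a strong norm by a weaker one, is in the spirit of the Lasota--Yorke inequality.

\subsection{Proof of Proposition \ref{prop:weight}}

Write $\bar v$ and $\bar\varphi$ for $\bar v^{Q_*}$ and $\bar\varphi^{Q_*}$, and let $D:=M\setminus\inte(F)$. A point $y\in D$ is not in $K^{Q_*}$, so $\bar\varphi_{-T}(y)\notin M$ for some $T>0$. Take a non-negative $h\in C_c^\infty(\R^d\setminus M)$ that is positive at $\bar\varphi_{-T}(y)$, and put $u_y:=\int_0^Th\circ\bar\varphi_{-s}\,ds$. Then
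\[
\bar v\cdot\nabla u_y=h-h\circ\bar\varphi_{-T}
\]
is non-positive on $M$ and negative at $y$. Since $D$ is compact, a large multiple of a finite sum of the $u_y$ is a function $u\in C^\infty_c(\R^d)$ with $\bar v\cdot\nabla u<-c-1$ on $D$. The same inequality holds for $\bar v^Q$ when $Q$ is in a small neighbourhood $\calN$ of $Q_*$. Thus $V:=e^{-u}$ is bounded away from zero and satisfies $\bar v^Q\cdot\nabla V\geq(c+1)V$ on $D$.

By irreducibility, $\hat Q$ is invertible on the vectors of $\varpi^Q$-mean zero, with an inverse that is continuous in $Q$. Shrinking $\calN$, we can therefore solve
\[
(\hat Q\psi)_i=(v^i-\bar v^Q)\cdot\nabla V,\qquad i\in E,
\]
with $\psi$ smooth and $\|\psi\|_{C^1}$ bounded uniformly in $Q\in\calN$. The function $W_i:=V+\lambda^{-1}\psi_i$ satisfies
\[
(\calA W)_i=\bar v^Q\cdot\nabla V+\lambda^{-1}v^i\cdot\nabla\psi_i .
\]
All the assertions follow for large $\lambda$, with $\delta:=\frac12\inf V$. \qed

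\subsection{Proof of Proposition \ref{prop:rank}}

By compactness, there is $r$ such that $\calV_{r-1}$ spans $\R^d$ at every point of $F$. Call $r$ consecutive copies of $\omega$ a \emph{block}, and let $\uni$ consist of $d$ blocks. Every word of length at most $r$ is a subsequence of a block.

Write $\phi^*w:=(D\phi)^{-1}\,w\circ\phi$ for the pull-back of a vector field $w$. By the chain rule,
\[
\partial_{t_a}\Phi^{\uni}(y,t)=D_x\Phi^{\uni}(y,t)\,w_a(y,t),\qquad\text{where}\quad w_a(\cdot,t):=(\varphi^{i_1}_{t_1})^*\cdots(\varphi^{i_{a-1}}_{t_{a-1}})^*v^{i_a}.
\]
As $D_x\Phi^{\uni}$ is invertible, we must show that $w_1,\dots,w_\ell$ span $\R^d$ for almost every $t$.

Since $\frac{d}{ds}(\varphi^i_s)^*w=(\varphi^i_s)^*[v^i,w]$, for $a_1<\dots<a_q<a$ we have
\[
\partial_{t_{a_1}}\cdots\partial_{t_{a_q}}w_a\big|_{t=0}=[v^{i_{a_1}},[\dots,[v^{i_{a_q}},v^{i_a}]\dots]].
\]
Every element of $\calV_{r-1}$ arises in this way with all the indices in any prescribed block. By continuity and compactness, there is therefore $\epsilon>0$ for which the following holds at all $(y,t)\in F\times(-\epsilon,\epsilon)^\ell$ and for each block:
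\begin{equation}\label{eq:jets}
\text{the $w_a$ of the block and their derivatives in the times of the block span $\R^d$.}
\end{equation}

Fix $y\in F$, a block, and the times that precede this block. The $w_a$ of the earlier blocks then span a fixed subspace $S$. Suppose that $S\neq\R^d$, and take $\eta\neq0$ orthogonal to $S$. The functions $\eta\cdot w_a$, for $a$ in the block, depend only on the times of the block. By \eqref{eq:jets} they have no common zero of infinite order. On the other hand, the zeros of finite order of a smooth function $h$ form a null set, since each lies on one of the countably many hypersurfaces $\{\partial^\gamma h=0,\ \nabla\partial^\gamma h\neq0\}$. Hence, for almost every choice of the times of the block, some $w_a$ lies outside $S$.

By Fubini's theorem, for almost every $t$ each block raises the dimension of the span until it equals $d$. There are $d$ blocks, so the proof is complete. \qed

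\subsection{Proof of Proposition \ref{prop:ibp}}

Put $\Psi(y,t):=\Phi^{\uni}(y,-t)$ and $\mu(t):=\lambda^\ell e^{-\lambda(t_1+\dots+t_\ell)}$, so that
\[
R^{i_1}\cdots R^{i_\ell}z(y)=\int_{(0,\infty)^\ell}\mu(t)\,z(\Psi(y,t))\,dt.
\]
Let $\lambda$ be so large that $\int_{(0,\epsilon)^\ell}\mu>\frac12$, and fix $y_0\in F$. By Proposition \ref{prop:rank}, $D_t\Psi(y_0,\cdot)$ has rank $d$ on an open subset of $(0,\epsilon)^\ell$ of full measure. Choose a smooth $\chi$, compactly supported in that subset, with $0\leq\chi\leq\mu$ and $\int\chi=\frac12$.

For $y$ in a small closed ball around $y_0$, the matrix $J:=D_t\Psi(y,t)$ still has rank $d$ on the support of $\chi$. There the smooth vector field $Y:=J^\top(JJ^\top)^{-1}e_j$ satisfies $JY=e_j$, and so $Y\cdot\nabla_t(g\circ\Psi)=(\partial_jg)\circ\Psi$. Using first $z\geq0$ and then $z\geq\theta-\partial_jg$, we obtain
\[
R^{i_1}\cdots R^{i_\ell}z(y)\geq\int\chi\,z\circ\Psi\,dt\geq\frac\theta2-\int\chi\,Y\cdot\nabla_t(g\circ\Psi)\,dt=\frac\theta2+\int\dive_t(\chi Y)\,g\circ\Psi\,dt.
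\]
The integral $\int|\dive_t(\chi Y)|\,dt$ is bounded for $y$ in the ball, and finitely many such balls cover $F$. \qed

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Fix $k\geq2$ and $Q_*\in\calQ_\infty$. We shall find a neighbourhood $\calN$ of $Q_*$ and $\lambda_*<\infty$ such that $\pi^{\lambda Q}$ has a density in $C_0^{k-1}(\inte(M)\times E)$ for all $Q\in\calN$ and $\lambda\geq\lambda_*$. Since $k$ and $Q_*$ are arbitrary, the theorem then holds with
\[
\Lambda_k(Q):=1+\inf\{\Lambda>0:\pi^{\lambda Q}\text{ has a density in }C^k_0(\inte(M)\times E)\text{ for all }\lambda\geq\Lambda\}.
\]

We begin with some choices, none of which depends on $\lambda$. Rescaling $Q_*$, we may assume that its diagonal entries exceed $-1$. For $Q$ near $Q_*$, the matrix $P:=\mathrm{Id}+\hat Q$ is then stochastic and irreducible. The weak H\"ormander condition is open, so it holds on a compact neighbourhood $F$ of $K^{Q_*}$ in $\R^d$.

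For each $i\in E$, take a loop in the transition graph of $\mathrm{Id}+\hat Q_*$ that starts at $i$ and visits every state. Proposition \ref{prop:rank}, applied to $F$ and this loop, gives a word $(i_1,\dots,i_\ell)$ with $i_1=i$. Let $L$ be the greatest length of these $n$ words. There is $p\in(0,1]$ such that each of them satisfies
\begin{equation}\label{eq:path}
P_{i_ai_{a+1}}\geq p\qquad\text{for }1\leq a\leq\ell,\quad\text{where }i_{\ell+1}:=i_1,
\end{equation}
for all $Q$ near $Q_*$. By the Leibniz rule, there is $c>0$ such that, pointwise and for all $g\in C^{k+1}$,
\begin{equation}\label{eq:leibniz}
|\partial^\beta\dive(v^ig)-v^i\cdot\nabla\partial^\beta g|\leq c\max_{|\gamma|\leq k}|\partial^\gamma g|,\qquad|\beta|\leq k,\ i\in E.
\end{equation}
Let $\calN$, $\delta$, $C_0$ be given by Proposition \ref{prop:weight} for this $F$ and $c$, with $\calN$ so small that $P$ is stochastic and \eqref{eq:path} holds on it. Put $C_1:=(1+c)C_0$.

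From now on $Q\in\calN$, and $W$ is the corresponding weight. We take $\lambda$ large enough for Propositions \ref{prop:weight} and \ref{prop:ibp}, the latter for all $n$ words with a common $B_\lambda$. Two more lower bounds on $\lambda$ will be imposed below. None of these bounds depends on $Q\in\calN$, and together they define $\lambda_*$.

\subsection*{The iteration}

Proposition \ref{prop:rank}, applied to $\{x^*\}$, shows that some map $\Phi^{\uni}(x^*,\cdot)$ is a submersion at a point with positive entries. Near that point it takes values in $M$, so $M$ has non-empty interior. Let $f^0_1=\dots=f^0_n$ be a smooth probability density supported in $M$.

Let $T^i_tg:=\det(D\varphi^i_{-t})\,g\circ\varphi^i_{-t}$ be the density of the image of $g\,dx$ under $\varphi^i_t$. By Gronwall's inequality, $\|T^i_tg\|_{C^{k+1}}\leq Ce^{Ct}\|g\|_{C^{k+1}}$ for $t\geq0$, where $C$ depends only on $k$ and the vector fields. We require $\lambda>C$, and define
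\[
f^m_i:=\int_0^\infty\lambda e^{-\lambda t}\,T^i_t(Pf^{m-1})_i\,dt,\qquad m\geq1.
\]
By induction and the forward invariance of $M$, each $f^m_i$ is a $C^{k+1}$ probability density on $\R^d$ that vanishes outside $M$. Since $\partial_tT^i_tg=-\dive(v^iT^i_tg)$, an integration by parts in $t$ gives
\begin{equation}\label{eq:iter}
f^m_i+\lambda^{-1}\dive(v^if^m_i)=(Pf^{m-1})_i.
\end{equation}

\subsection*{The maximum principle}

We show that $(f^m)$ is bounded in $C^k$. Fix $N$, and set
\[
b:=\max\Big\{\frac{|\partial^\beta f^m_i(x)|}{W_i(x)}:\ m\leq N,\ |\beta|\leq k,\ i\in E,\ x\in M\Big\}>0,\qquad H:=\max_{m\leq N}\|f^m\|_{C^{k-1}}.
\]
The main claim is that
\begin{equation}\label{eq:claim}
b\leq A\,(1+H),
\end{equation}
where $A$ may depend on $\lambda$ and $Q$ but not on $N$.

Let the maximum defining $b$ be attained at $(m_*,\beta,i_*,y)$. If $\beta=0$ then $b\leq H/\delta$, and if $m_*\leq L$ then $b\leq\max_{m\leq L}\|f^m\|_{C^k}/\delta$. So we may suppose that $\beta\neq0$ and $m_*>L$. Let $\sigma$ be the sign of $\partial^\beta f^{m_*}_{i_*}(y)$, and put
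\[
z^m_i:=bW_i-\sigma\,\partial^\beta f^m_i,\qquad m\leq N.
\]
These functions are bounded, $C^1$ and non-negative on $\R^d$, and $z^{m_*}_{i_*}(y)=0$. The definition of $\calA$ can be written as
\[
W_i+\lambda^{-1}v^i\cdot\nabla W_i=(PW)_i+\lambda^{-1}(\calA W)_i.
\]
Multiply this by $b$ and subtract $\sigma\partial^\beta$ of \eqref{eq:iter}. By \eqref{eq:leibniz} and the definition of $b$, we get
\begin{equation}\label{eq:super}
z^m_i+\lambda^{-1}v^i\cdot\nabla z^m_i\ \geq\ (Pz^{m-1})_i+\frac b\lambda\big((\calA W)_i-cW_i\big),\qquad1\leq m\leq N.
\end{equation}
We use this inequality twice.

First, evaluate it at $(m_*,i_*,y)$. The left side vanishes, because $y$ is both a zero and a minimum of $z^{m_*}_{i_*}$. As $Pz^{m_*-1}\geq0$, it follows that $(\calA W)_{i_*}(y)\leq cW_{i_*}(y)$. By Proposition \ref{prop:weight}, $y\in F$.

Second, apply $R^i$ to it. By \eqref{eq:resolvent}, for all $i,j\in E$ and $1\leq m\leq N$,
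\[
z^m_i\geq P_{ij}\,R^iz^{m-1}_j-C_1b/\lambda .
\]
Iterating along the chosen word that starts at $i_*$, and using \eqref{eq:path}, we find
\begin{equation}\label{eq:chain}
0=z^{m_*}_{i_*}(y)\geq p^L\,R^{i_1}\cdots R^{i_\ell}z^{m_*-\ell}_{i_*}(y)-LC_1b/\lambda .
\end{equation}
Since $\beta\neq0$, we can write $\sigma\partial^\beta f^{m_*-\ell}_{i_*}=\partial_jg$ with $g\in C_c^1(\R^d)$ and $\|g\|_\infty\leq H$. Then $z^{m_*-\ell}_{i_*}\geq\delta b-\partial_jg$. As $y\in F$, Proposition \ref{prop:ibp} and \eqref{eq:chain} give
\[
\frac{\delta b}2-B_\lambda H\leq\frac{LC_1}{p^L\lambda}\,b .
\]
Our last requirement is $\lambda\geq4LC_1/(\delta p^L)$. It yields $b\leq4B_\lambda H/\delta$, which proves \eqref{eq:claim}.

It remains to absorb $H$. Comparing a function $g$ with its mollification shows that, for every $\kappa>0$,
\[
\|g\|_{C^{k-1}}\leq\kappa\|g\|_{C^k}+C(\kappa)\|g\|_{L^1}.
\]
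For $m\leq N$ we have $\|f^m\|_{C^k}\leq C_0b$ and $\|f^m_i\|_{L^1}=1$, so $H\leq\kappa C_0b+C(\kappa)$. With $\kappa=1/(2AC_0)$, \eqref{eq:claim} becomes $b\leq2A(1+C(\kappa))$. This bound does not depend on $N$, and hence $\sup_m\|f^m\|_{C^k}<\infty$.

\subsection*{Passage to the limit}

By the Arzel\`a--Ascoli theorem, a subsequence of the averages $N^{-1}\sum_{m=1}^Nf^m$ converges in $C^{k-1}$ to some $f$. Each $f_i$ is a probability density that vanishes outside $M$. Averaging \eqref{eq:iter} over $1\leq m\leq N$, and using $N^{-1}P(f^0-f^N)\to0$, shows that $f$ solves \eqref{eq:stat}.

Put $\rho_i:=\varpi^Q_if_i$. This is a probability density on $M\times E$. Integrating \eqref{eq:stat} by parts gives $\int\rho\,\calL g=0$ for all $g\in C^1_b(\R^d\times E)$, where $(\calL g)_i=v^i\cdot\nabla g_i+\lambda(Qg)_i$ is the generator of the process. Its semigroup $(U_t)$ preserves $C^1_b$, because for each path of $I$ the map $X_0\mapsto X_t$ has derivative bounded by a deterministic constant. Therefore
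\[
\frac d{dt}\int\rho\,U_tg=\int\rho\,\calL U_tg=0.
\]
So $\rho$ is stationary, and by uniqueness it is a density of $\pi^{\lambda Q}$.

Finally, the derivatives of $\rho$ of order at most $k-1$ are continuous on $\R^d$ and vanish outside $M$. They therefore vanish on $\partial M$, and $\rho\in C^{k-1}_0(\inte(M)\times E)$. \qed

\end{document}
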